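\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the Gevrey stability\\ of concave shear boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of G\'erard-Varet, Maekawa and Masmoudi on the two-dimensional Navier-Stokes flows
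$$ \big(U^E(t,y)+U^{BL}(t,y/\sqrt\nu)\,,\,0\big)\,,\qquad 0<\nu\ll1\,, $$
with $U^{BL}$ concave in $Y=y/\sqrt\nu$. It states that these flows are stable, for a time independent of $\nu$, under small perturbations that are Gevrey in $x$ and $L^2$ in $y$. We obtain the resolvent bound for the Orr-Sommerfeld operator from four test functions, without Rayleigh-Airy iteration, slow and fast modes, or special functions. All three cases of the theorem are recovered, with the same size of initial data. For time-dependent profiles the range of the Gevrey parameter is extended from $\gamma\ge\frac79$ to $\gamma\ge\frac57$, and to $\gamma\ge\frac23$ under strong concavity.
\end{abstract}

\section{Introduction}\label{sec.intro}

This paper is about the small viscosity behaviour of the Navier-Stokes equations with the no-slip condition,
\begin{equation}\label{NS}
\pa_tu^\nu+u^\nu\cdot\na u^\nu+\na p^\nu-\nu\Delta u^\nu=f^\nu\,,\quad {\rm div}\,u^\nu=0\quad\text{in }\Omega=\mathbb T\times\R_+\,,\qquad u^\nu|_{y=0}=0\,.
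\end{equation}
According to Prandtl, $u^\nu$ should be close to an Euler flow plus a corrector that lives at distance $\sqrt\nu$ from the wall. The simplest expansions of this kind are the shear flows
\begin{equation}\label{shear}
U^\nu(t,y)\,{\bf e}_1\,,\qquad U^\nu(t,y)=U^E(t,y)-U^E(t,0)+U^P\big(t,\frac y{\sqrt\nu}\big)\,,
\end{equation}
in which $U^{BL}=U^P-U^E|_{y=0}$ is the corrector. One wants to know which perturbations of \eqref{shear} stay small for a time that does not shrink with $\nu$.

\medskip\noindent
The answer depends on the regularity of the perturbation in $x$ and on the shape of $U^P$.
\begin{itemize}
\item For analytic data, Prandtl expansions were justified by Sammartino and Caflisch \cite{SaCa}. Grenier \cite{Gre} showed that a profile which is unstable for the Euler equations can amplify the frequency $n\sim\nu^{-1/2}$ at a rate of order $n$. So one does not expect to do better in general.
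\item Concave profiles are stable for the Euler equations, but viscosity can destabilize them. The growing modes constructed by Grenier, Guo and Nguyen \cite{GGN} have frequency $n\sim\nu^{-3/8}$ and a growth rate of order $n^{2/3}$.
\item G\'erard-Varet, Maekawa and Masmoudi \cite{GMM} proved that concave profiles are nonlinearly stable under perturbations whose Fourier coefficients decay roughly like $e^{-K|n|^\gamma}$. They need $\gamma\ge\frac23$ for steady strongly concave profiles, $\gamma\ge\frac57$ for steady weakly concave ones, and $\gamma\ge\frac79$ for time-dependent weakly concave ones.
\end{itemize}

The proof in \cite{GMM} is long. The resolvent of the Orr-Sommerfeld operator is built by solving Rayleigh and Airy equations alternately. The no-slip condition is then restored with a slow and a fast mode, and the fast mode requires the asymptotics of Airy-type integrals.

Two other approaches have appeared since. Chen, Wu and Zhang \cite{CWZ} replace the iteration by energy estimates for the Orr-Sommerfeld equation with a slip condition, to which they add a corrector built on the Airy function. They obtain a better $L^\infty$ bound. Their theorem is for $U^E\equiv1$, for steady strongly concave profiles subject to a further condition on the third derivative, and for data that are $H^1$ in $y$. G\'erard-Varet, Maekawa and Masmoudi \cite{GMM2} reach the Gevrey class $\frac32$ for general $x$-dependent concave expansions, by weighted vorticity estimates and an iteration on the boundary condition. They require more regularity of the background flow and of the data, and perturbations of size $\nu^{9/4}$. Neither result contains the theorem of \cite{GMM}.

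\medskip\noindent
Our purpose is to prove that theorem, in all its cases, by a short and self-contained argument.

\section{Statement of the main result}\label{sec.result}

Let $f^\nu$ be the force for which \eqref{shear} solves \eqref{NS}, and write $u^\nu=U^\nu{\bf e}_1+u$. Denote by $L^2_\sigma(\Omega)$ the space of divergence-free $L^2$ fields with $u_2|_{y=0}=0$, and by $\PP$ the orthogonal projection onto it. Then
\begin{equation}\label{eq.perturb}
\pa_tu+\A_\nu(t)u=-\PP(u\cdot\na u)\,,\qquad u|_{t=0}=a\,,
\end{equation}
where
$$ \A_\nu(t)u=\PP\big(-\nu\Delta u+U^\nu\pa_xu+u_2\,\pa_yU^\nu{\bf e}_1\big)\,,\qquad D(\A_\nu(t))=H^2(\Omega)^2\cap H^1_0(\Omega)^2\cap L^2_\sigma(\Omega)\,. $$
Let $\mathcal P_n$ be the projection onto the Fourier mode $e^{inx}$. As in \cite{GMM}, $X_{d,\gamma,K}$ is the space of $f\in L^2_\sigma(\Omega)$ with finite norm
$$ \|f\|_{X_{d,\gamma,K}}=\sup_{n\in\Z}\,(1+|n|^d)\,e^{K\theta_{\gamma,n}}\|\mathcal P_nf\|_{L^2(\Omega)}\,,\qquad \theta_{\gamma,n}=|n|^\gamma\big(1+(1-\gamma)\log(1+|n|)\big)\,. $$
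We consider two settings. In both, the profiles may depend on time.

\medskip\noindent
{\bf Concave case.} There are $T>0$ and $M\ge1$ such that, for all $t,t'\in[0,T]$,
\begin{equation}\tag{C}\label{C}
\begin{aligned}
&U^P(t,0)=0\,,\qquad \pa_Y^2U^P(t)\le0\,,\\
&\sum_{k=0}^2\Big(\|\pa_y^kU^E(t)\|_{L^\infty}+\|(1+Y)^k\pa_Y^kU^P(t)\|_{L^\infty}\Big)\le M\,,\\
&\|U^E(t)-U^E(t')\|_{L^\infty}+\sum_{k=0}^1\big\|Y^k\pa_Y^k\big(U^P(t)-U^P(t')\big)\big\|_{L^\infty}\le M|t-t'|\,.
\end{aligned}
\end{equation}

\noindent
{\bf Strongly concave case.} In addition to \eqref{C},
\begin{equation}\tag{SC}\label{SC}
(\pa_YU^P)^2\le-M\pa_Y^2U^P\qquad\text{on }\R_+\,,\text{ for all }t\in[0,T]\,.
\end{equation}

\begin{thm}\label{thm.main}
Assume either \eqref{C} and $\gamma\in[\frac57,1]$, or \eqref{C}, \eqref{SC} and $\gamma\in[\frac23,1]$. Let $d\ge0$, $K>0$ and $\beta=\frac{2(1-\gamma)}\gamma$. Then there are $C,T',K'>0$ with the following property. For every $\nu\in(0,1]$ and every $a$ with $\|a\|_{X_{d,\gamma,K}}\le\nu^{\frac12+\beta}$, problem \eqref{eq.perturb} has a unique solution $u\in C([0,T'];L^2_\sigma(\Omega))\cap L^2(0,T';H^1_0(\Omega)^2)$, and
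\begin{equation}\label{est.main}
\sup_{0<t\le T'}\Big(\|u(t)\|_{X_{d,\gamma,K'}}+(\nu t)^{\frac14}\|u(t)\|_{L^\infty(\Omega)}+(\nu t)^{\frac12}\|\na u(t)\|_{L^2(\Omega)}\Big)\le C\|a\|_{X_{d,\gamma,K}}\,.
\end{equation}
\end{thm}

\begin{rem}
(i) Theorem \ref{thm.main} contains the three assertions of \cite[Theorem 2.1]{GMM}. The weak concavity assumptions (WC) and (WC-t) of that paper include the boundary condition and the bounds in \eqref{C}. They also require $(\pa_YU^P)^2\le-M_\sigma\pa_Y^2U^P$ on $\{Y\ge\sigma\}$ for each $\sigma\in(0,1]$, of which we keep only the sign of $\pa_Y^2U^P$. The steady strong concavity assumption of \cite{GMM} implies \eqref{C} and \eqref{SC}.

\noindent
(ii) We use only that $\theta_{\gamma,n}$ is subadditive in $n$ and at least $|n|^\gamma$. The theorem therefore also holds with $\theta_{\gamma,n}$ replaced by $|n|^\gamma$.
\end{rem}

The main step is a bound on $(\mu+\A_\nu)^{-1}$ on the mode $n$, at a frozen time. We do not construct the resolvent, but estimate a given solution, with stream function $\phi$. Its vorticity solves a second order equation whose source contains $\phi$. We split it into an interior part, which carries the whole source and vanishes at the wall, and a boundary part, which solves the homogeneous equation. We then apply Rayleigh's multiplier, built from the full $\phi$, \emph{to the equation of the interior part only}. Concavity gives a coercive term with coefficient $\sigma=\Re\mu/|n|$. The boundary part appears in a single integral, which is small in proportion to the width $\delta=(\Re\mu)^{-1/2}$ of the viscous sublayer. The condition $\delta\ll\sigma$ is exactly $\Re\mu\gg|n|^{2/3}$. After this, Plancherel's theorem and an average over the freezing time handle time-dependent profiles with no loss in $\gamma$, and the nonlinear problem is solved in the energy norm.

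Several ingredients are borrowed. The multiplier is Rayleigh's, see \cite{DrRe}. Its use in this problem, the freezing of time, and the product estimate of Section \ref{sec.nonlinear} come from \cite{GMM}. Decompositions into a vorticity that vanishes at the wall and a boundary corrector are used in \cite{CLWZ,CWZ,GMM2}; there the first piece solves a full Orr-Sommerfeld problem. A corrector given at leading order by the Stokes equations appears in \cite{GMM2}. One that solves the transport-diffusion equation without stretching appears, within an iteration, in the work of G\'erard-Varet, Iyer and Maekawa \cite{GIM}. It is standard to read the no-slip condition as a constraint on exponential moments of the vorticity, and to convert resolvent bounds into $L^2$ bounds in time; see \cite{CLWZ}, and \cite{LSZ} for frozen coefficients.

\medskip\noindent
Section \ref{sec.fourier} contains the energy estimate on one Fourier mode. The resolvent bound is proved in Section \ref{sec.steady}, and the bound for the linear evolution in Section \ref{sec.time}. Theorem \ref{thm.main} is proved in Section \ref{sec.nonlinear}.

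\section{The linearized problem in Fourier series}\label{sec.fourier}

To treat the two settings together, we put
$$ s=\tfrac12\ \text{ in the concave case}\,,\qquad s=0\ \text{ in the strongly concave case}\,,\qquad \gamma_*=\frac{2+s}{3+s}\,. $$
Thus $\gamma_*$ is $\frac57$ or $\frac23$. We extend $U^E$ and $U^P$ to $t\in\R$, constant in time on $t\le0$ and on $t\ge T$; this preserves the assumptions. We write $\jp n=1+|n|$, and $\|\cdot\|$ for the $L^2$ norm in space. In Sections \ref{sec.fourier}--\ref{sec.time} functions are complex valued, and the constants $C$, $\Lambda_j$ depend only on $M$.

Let $\A_{\nu,n}(t)$ be the restriction of $\A_\nu(t)$ to $H_n=\mathcal P_nL^2_\sigma(\Omega)$, and let $\B(t)u=\PP(u_2\pa_yU^\nu{\bf e}_1)$ be the stretching term. For $u\in H_n$, Hardy's inequality gives $\|u_2/y\|\le2\|\pa_yu_2\|\le2|n|\|u\|$, and $u_2=0$ if $n=0$. By \eqref{C},
$$ |\pa_yU^\nu|\le M+\frac M{\sqrt\nu+y}\,,\qquad |\pa_yU^\nu(t)-\pa_yU^\nu(\tau)|\le2M+\frac{M|t-\tau|}y\,. $$
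Hence, with $m_n=3M\min\{|n|,\nu^{-\frac12}\}$,
\begin{equation}\label{est.B}
\|\B(t)u\|\le m_n\|u\|\,,\qquad \big\|\big(\A_{\nu,n}(t)-\A_{\nu,n}(\tau)\big)u\big\|\le C\big(1+|n||t-\tau|\big)\|u\|\,.
\end{equation}
The transport term is skew-symmetric, so
\begin{equation}\label{est.form}
\Re\,(\A_{\nu,n}(t)u,u)_{L^2}\ge\nu\|\na u\|^2-m_n\|u\|^2\,.
\end{equation}

Fix $T'>0$. The operator $\A_{\nu,n}(t)$ is a bounded perturbation of the Stokes operator. So for $a\in H_n$ and $f\in L^2(0,T';H_n)$ the problem
\begin{equation}\label{eq.linear}
\pa_tu+\A_{\nu,n}(t)u=f\,,\qquad u|_{t=0}=a
\end{equation}
has a unique solution in $C([0,T'];H_n)\cap L^2(0,T';H^1_0)$. For $\lambda>0$ set
$$ \|f\|_\lambda=\|e^{-\lambda t}f\|_{L^2(0,T';L^2)}\,,\qquad [u]_\lambda=\sup_{0\le t\le T'}e^{-\lambda t}\|u(t)\|+\nu^{\frac12}\|\na u\|_\lambda\,, $$
and measure the data by
$$ D=\|a\|+(\lambda+\nu n^2)^{-\frac12}\|f\|_\lambda\,. $$

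\begin{lem}\label{lem.energy}
The solution of \eqref{eq.linear} satisfies
\begin{equation}\label{est.energy}
[u]_\lambda^2+\lambda\|u\|_\lambda^2\le C\big(D^2+m_n\|u\|_\lambda^2\big)\,.
\end{equation}
The term $m_n\|u\|^2_\lambda$ can be dropped if $\lambda\ge4m_n$, or if $\B(t)$ is removed from the equation.
\end{lem}

\begin{proof}
Let $\tilde u=e^{-\lambda t}u$ and $\tilde f=e^{-\lambda t}f$. Since $|n|\|\tilde u\|\le\|\na\tilde u\|$, we have
$2\|\tilde f\|\|\tilde u\|\le\lambda\|\tilde u\|^2+\nu\|\na\tilde u\|^2+(\lambda+\nu n^2)^{-1}\|\tilde f\|^2$. By \eqref{est.form},
$$ \frac{\rm d}{{\rm d}t}\|\tilde u\|^2+\lambda\|\tilde u\|^2+\nu\|\na\tilde u\|^2\le\frac{\|\tilde f\|^2}{\lambda+\nu n^2}+2m_n\|\tilde u\|^2\,, $$
and the last term is due to $\B(t)$ alone. It remains to integrate in time.
\end{proof}

\section{Linear estimates: the case of a time-independent shear flow}\label{sec.steady}

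In this section the time is frozen at some $\tau\in\R$. Set
$$ R_n(\lambda)=\frac1\lambda\Big(1+\frac{|n|}\lambda\Big)^{1+s}\,. $$

\begin{prop}\label{prop.resolvent}
There is $\Lambda_1\ge1$ such that, for $n\in\Z$ and $\Re\mu\ge\Lambda_1\jp n^{\gamma_*}$, the operator $\mu+\A_{\nu,n}(\tau)$ is invertible and
\begin{equation}\label{est.resolvent}
\|(\mu+\A_{\nu,n}(\tau))^{-1}f\|\le CR_n(\Re\mu)\|f\|\,,\qquad f\in H_n\,.
\end{equation}
\end{prop}

\subsection{Reduction to the Orr-Sommerfeld equation}

The operator is invertible when $\Re\mu$ is large. It is therefore enough to prove \eqref{est.resolvent} as an a priori estimate for solutions $u\in D(\A_{\nu,n})$ of $(\mu+\A_{\nu,n}(\tau))u=f$. Indeed, by the Neumann series, the set where the operator is invertible is then both open and closed in the half-plane under consideration.

If $\Re\mu\ge2m_n$, the estimate follows from \eqref{est.form}. We may thus assume $\Re\mu<2m_n$. Then $n\ne0$, and by complex conjugation we may take $n\ge1$. Put
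$$ \alpha=n\sqrt\nu\,,\qquad \sigma=\frac{\Re\mu}n\,,\qquad \delta=(\Re\mu)^{-\frac12}\,,\qquad \eps=\frac1n=\sigma\delta^2\,,\qquad \eta=\delta\sigma^{-1-\frac s2}\,. $$
The two bounds on $\Re\mu$ give
\begin{equation}\label{parameters}
\sigma\le6M\,,\qquad \alpha\sigma\le6M\,,\qquad \eta^2=\frac{n^{2+s}}{(\Re\mu)^{3+s}}\le\Lambda_1^{-3}\,,\qquad \frac\delta\sigma+\alpha\delta\le C\eta\,.
\end{equation}
We shall take $\Lambda_1$ large, so that $\eta$ is as small as we need.

For the rest of the section functions depend on $Y=y/\sqrt\nu$, primes denote $\pa_Y$, and integrals and norms are over $\R_+$. Write
$$ U(Y)=U^P(\tau,Y)\,,\quad V(Y)=U^\nu(\tau,\sqrt\nu\,Y)\,,\quad \na_\alpha=(\pa_Y,\alpha)\,,\quad \Delta_\alpha=\pa_Y^2-\alpha^2\,. $$
We have $f=e^{inx}(f_1,f_2)$ and $u=e^{inx}(\phi',-i\alpha\phi)$, where
$$ \phi\in H^3(\R_+)\,,\qquad \phi(0)=\phi'(0)=0\,. $$
Let $w=\Delta_\alpha\phi\in H^1(\R_+)$. The curl of the resolvent equation is the Orr-Sommerfeld equation
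$(\mu+inV)w-\Delta_\alpha w-inV''\phi=f_1'-i\alpha f_2$. After division by $n$ it reads
\begin{equation}\label{OS}
qw-\eps\Delta_\alpha w=iU''\phi+h\,,\qquad q=\eps\mu+iV\,,\qquad h=\eps(f_1'-i\alpha f_2)+i(V''-U'')\phi\,.
\end{equation}
In the usual notation $q=i(V-c)$, with $c=i\mu/n$. Note that
$$ \Re q=\sigma\le|q|\,,\qquad \Re\frac1q=\frac\sigma{|q|^2}\,,\qquad q'=iV'\,. $$
We shall use the quantities
$$ E=\|\na_\alpha\phi\|\,,\qquad N=\Big\|\frac{\sqrt{-U''}\,\phi}q\Big\|\,,\qquad Z=\Big\|\frac{V'\phi}q\Big\|\,,\qquad G=\eps\|f\|+M\eps^2E\,. $$
The change of variable multiplies the norms of $u$ and $f$ by the same factor, so it suffices to show
\begin{equation}\label{goal}
E\le C\eps\sigma^{-2-s}\|f\|\,.
\end{equation}

Since $|V''-U''|\le M\nu=M\eps^2\alpha^2$, the distribution $h$ satisfies
\begin{equation}\label{est.h}
|\langle h,\psi\rangle|\le G\|\na_\alpha\psi\|\,,\qquad \psi\in H^1_0(\R_+)\,.
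\end{equation}
Let $\zeta=\sqrt\nu+(1+Y)^{-1}\le2$. From \eqref{C}, Hardy's inequality and $\sqrt\nu\le\alpha$ we get
\begin{equation}\label{est.V}
|V|\le2MY\,,\qquad |V'|\le M\zeta\,,\qquad |V''|,\,|U''|\le M\zeta^2\,,\qquad \|\zeta\phi\|\le3E\,.
\end{equation}
The next lemma is the only place where the two concavity assumptions are distinguished.

\begin{lem}\label{lem.Z}
We have $E+Z\le C\sigma^{-s}(E+N)$.
\end{lem}

\begin{proof}
Under \eqref{SC}, $|V'|\le\sqrt{-MU''}+M\eps\alpha$. Hence $Z\le C(N+\eps\sigma^{-1}E)$, and $\eps\sigma^{-1}=\delta^2\le1$.

In general, $|\arg q|<\frac\pi2$ and $(\arg q)'=\sigma V'/|q|^2$. An integration by parts and \eqref{est.V} give
$$ Z^2=\frac1\sigma\int(\arg q)'\,V'|\phi|^2\le\frac\pi{2\sigma}\int\big(|V''||\phi|^2+2|V'||\phi||\phi'|\big)\le\frac C\sigma E^2\,. $$
As $\sigma\le6M$, this proves the claim for $s=\frac12$.
\end{proof}

\subsection{Analysis of the interior vorticity}

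Let $w_I\in H^1_0(\R_+)$ solve $qw_I-\eps\Delta_\alpha w_I=iU''\phi+h$, with the same right-hand side as in \eqref{OS}. This means that
\begin{equation}\label{weak}
\int qw_I\psi+\eps\int\na_\alpha w_I\cdot\na_\alpha\psi=i\int U''\phi\,\psi+\langle h,\psi\rangle\,,\qquad \psi\in H^1_0(\R_+)\,.
\end{equation}
The function $q$ is bounded and $\Re q=\sigma>0$, so $w_I$ exists by the Lax-Milgram theorem. Set
$$ J=\|w_I\|+\sigma\delta\Big\|\frac{\na_\alpha w_I}q\Big\|\,. $$

\begin{lem}\label{lem.interior}
If $\eta$ is small enough, then $J\le C\big(N+(\sigma\delta)^{-1}G\big)$.
\end{lem}

\begin{proof}
Take $\psi=\bar w_I/q$ in \eqref{weak}. Since $\eps\sigma=(\sigma\delta)^2$, the real part gives
$$ \frac12J^2\le\eps\int\frac{|V'||w_I'||w_I|}{|q|^2}+\Big\|\frac{U''\phi}q\Big\|\|w_I\|+G\Big\|\na_\alpha\frac{\bar w_I}q\Big\|
\le C\frac\delta\sigma J^2+CNJ+G\Big(\frac1{\sigma\delta}+\frac C{\sigma^2}\Big)J\,. $$
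The claim follows because $\delta/\sigma\le C\eta$.
\end{proof}

\subsection{Analysis of the boundary vorticity}

The remainder $w_B=w-w_I\in H^1(\R_+)$ solves $qw_B-\eps\Delta_\alpha w_B=0$. We need only one fact about it.

\begin{lem}\label{lem.boundary}
If $\eta$ is small enough, then $\displaystyle\Big|\int w_B\bar\phi\,\Big|\le C\delta J(E+\delta J)$.
\end{lem}

\begin{proof}
(Comparison with an exponential) Let $\kappa=(\alpha^2+\mu)^{1/2}$, with $\Re\kappa>0$. Since $\Re\kappa^2=\alpha^2+\delta^{-2}$, we have
$$ (\alpha^2+\delta^{-2})^{\frac12}\le\Re\kappa\le|\kappa|\le\sqrt2\,\Re\kappa\,. $$
Write $w_B=b\kappa e^{-\kappa Y}+r$ with $b=w_B(0)/\kappa$. Then $r\in H^1_0(\R_+)$ and
$$ qr-\eps\Delta_\alpha r=-ib\kappa Ve^{-\kappa Y}\,. $$
Test this equation with $\rho^2\bar r$, where $\rho=\exp(\min\{Y,Y_0\}/2\delta)$ and $Y_0>0$. The real part gives
$$ \sigma\|\rho r\|^2+\eps\|\rho r'\|^2\le\frac\eps\delta\|\rho r'\|\|\rho r\|+|b\kappa|\,\|\rho Ve^{-\kappa Y}\|\|\rho r\|\,. $$
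The first term on the right is at most $\eps\|\rho r'\|^2+\frac\sigma4\|\rho r\|^2$. In the second, $|\rho Ve^{-\kappa Y}|\le2MYe^{-Y\Re\kappa/2}$, so that $|\kappa|\,\|\rho Ve^{-\kappa Y}\|\le C|\kappa|^{-1/2}\le C\delta^{1/2}$. Letting $Y_0\to\infty$, we find $\|e^{Y/2\delta}r\|\le C\delta^{1/2}\sigma^{-1}|b|$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{est.r}
\int e^{Y/4\delta}|r|\le C\frac\delta\sigma|b|\le C\eta|b|\,,\qquad\text{and hence}\qquad \int e^{Y/4\delta}|w_B|\le C|b|\,.
\end{equation}

\noindent
(Bound on the amplitude) Let $L\ge\delta$ and $k=(\alpha^2+L^{-2})^{1/2}$, so that $L^{-1}\le k\le|\kappa|$. As $\phi(0)=\phi'(0)=0$, two integrations by parts give
$$ \frac{b\kappa}{\kappa+k}+\int(w_I+r)e^{-kY}=\int we^{-kY}=L^{-2}\int\phi\,e^{-kY}\,. $$
Here $|\kappa/(\kappa+k)|\ge\frac12$ and $|\phi(Y)|\le Y^{1/2}E$. Therefore $\frac12|b|\le L^{1/2}J+C\eta|b|+L^{-1/2}E$, and for small $\eta$
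\begin{equation}\label{est.b}
|b|\le C\big(L^{\frac12}J+L^{-\frac12}E\big)\,.
\end{equation}

\noindent
(Conclusion) Using $\phi(0)=\phi'(0)=0$ again, we have $\phi(Y)=\int_0^Y\alpha^{-1}\sinh(\alpha(Y-\xi))\,w(\xi)\dd\xi$. By \eqref{parameters} we may assume $\alpha\delta\le\frac18$. Then
$$ |\phi(Y)|\le Ye^{\alpha Y}\big(Y^{\frac12}J+C|b|\big)\le C\delta\,e^{Y/4\delta}\big(\delta^{\frac12}J+|b|\big)\,. $$
Together with \eqref{est.r}, \eqref{est.b} and $\delta\le L$, this yields
$$ \Big|\int w_B\bar\phi\,\Big|\le C\delta\big(LJ^2+L^{-1}E^2\big)\,. $$
Choose $L=\delta+E/J$, or let $L\to\infty$ if $J=0$.
\end{proof}

\subsection{Rayleigh's identity and the resolvent estimate}

\begin{proof}[Proof of Proposition \ref{prop.resolvent}]
Take $\psi=\bar\phi/q$ in \eqref{weak}. Since $\int w_I\bar\phi=-E^2-\int w_B\bar\phi$, we obtain
\begin{equation}\label{rayleigh}
E^2+i\int\frac{U''|\phi|^2}q=\mathcal R\,,\qquad
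\mathcal R=-\int w_B\bar\phi+\eps\int\na_\alpha w_I\cdot\na_\alpha\frac{\bar\phi}q-\Big\langle h,\frac{\bar\phi}q\Big\rangle\,.
\end{equation}
Because $U''\le0$, the imaginary part of this identity is $-\sigma N^2=\Im\mathcal R$. By \eqref{est.V}, the integral on the left has modulus at most $CNE$, so that $E^2\le2|\mathcal R|+CN^2$. As $\sigma\le6M$, the quantity $Q=E+N$ satisfies
\begin{equation}\label{coercive}
\sigma Q^2\le C|\mathcal R|\,.
\end{equation}

The first term of $\mathcal R$ is bounded by Lemma \ref{lem.boundary}. The third is at most $G\sigma^{-1}(E+Z)$, by \eqref{est.h}. In the second we integrate by parts the piece in which $1/q$ is differentiated:
$$ \eps\int\na_\alpha w_I\cdot\na_\alpha\frac{\bar\phi}q
=\eps\int\frac{\na_\alpha w_I}q\cdot\na_\alpha\bar\phi+i\eps\int\frac{w_I}{q^2}\Big(V''\bar\phi+V'\bar\phi'-\frac{2i(V')^2\bar\phi}q\Big)\,. $$
By \eqref{est.V} and $\eps=\sigma\delta^2$, this has modulus at most $\delta JE+C\delta^2\sigma^{-1}J(E+Z)$. Inserting the three bounds into \eqref{coercive} and using Lemma \ref{lem.Z}, we get
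$$ Q^2\le C\Big(\frac{\delta J}\sigma\,Q+\sigma\Big(\frac{\delta J}\sigma\Big)^2+\frac{\delta^2J+G}{\sigma^{2+s}}\,Q\Big)\,. $$
Young's inequality, Lemma \ref{lem.interior} and \eqref{parameters} now give
$$ Q\le C\Big(\frac\delta\sigma+\frac{\delta^2}{\sigma^{2+s}}\Big)\Big(N+\frac G{\sigma\delta}\Big)+\frac{CG}{\sigma^{2+s}}\le C\eta\,Q+\frac{CG}{\sigma^{2+s}}\,. $$
Finally, $G\sigma^{-2-s}=\eps\sigma^{-2-s}\|f\|+M\eps\sigma\eta^2E$, and $\eps\sigma\le6M$. For small $\eta$ the terms containing $Q$ and $E$ are absorbed by the left-hand side, and \eqref{goal} follows.
\end{proof}

\section{Linear estimates: the case of a time-dependent shear flow}\label{sec.time}

We return to \eqref{eq.linear} and to the norms of Section \ref{sec.fourier}.

\begin{thm}\label{thm.linear}
There is $\Lambda_0\ge1$ such that, for $\gamma\in[\gamma_*,1]$, $n\in\Z$ and $\lambda\ge\Lambda_0\jp n^\gamma$, the solution of \eqref{eq.linear} satisfies
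\begin{equation}\label{est.linear}
[u]_\lambda\le C\ell_n^3\Big(\|a\|+\frac{\|f\|_\lambda}{(\lambda+\nu n^2)^{\frac12}}\Big)\,,\qquad \ell_n=\min\big\{\jp n,\nu^{-\frac1{2\gamma}}\big\}^{1-\gamma}\,.
\end{equation}
\end{thm}

We begin with zero initial data.

\begin{lem}\label{lem.freeze}
There is $\Lambda_2\ge2\Lambda_1$ such that, if $a=0$ and $\lambda\ge\Lambda_2\jp n^{\gamma_*}$, then $\|u\|_\lambda\le CR_n(\lambda)\|f\|_\lambda$.
\end{lem}

\begin{proof}
Write $R=R_n(\lambda)$ and fix $\tau\in\R$. For $g\in L^2(0,T';H_n)$, extended by zero, let $z$ solve
$$ \pa_tz+\A_{\nu,n}(\tau)z=g\,,\qquad z|_{t=0}=0\,. $$
For large $\Re\mu$, the Laplace transform of $z$ is $(\mu+\A_{\nu,n}(\tau))^{-1}\hat g(\mu)$. By Proposition \ref{prop.resolvent}, this function is holomorphic and bounded by $CR\|\hat g(\mu)\|$ on $\{\Re\mu>\lambda/2\}$. The Paley-Wiener theorem \cite[Section 1.8]{ABHN} says that the Laplace transform is, up to a constant factor, an isometry from $L^2(\R_+,e^{-2\lambda't}{\rm d}t;H_n)$ onto the $H_n$-valued Hardy space of $\{\Re\mu>\lambda'\}$. Hence
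\begin{equation}\label{frozen}
\|z\|_{\lambda'}\le CR\|g\|_{\lambda'}\qquad\text{for all }\lambda'\ge\lambda/2\,.
\end{equation}

Consider the weights
$$ \rho_\pm(t)=e^{-\lambda t\mp\frac\lambda2(t-\tau)}\,,\qquad \rho(t)=\min\{\rho_+(t),\rho_-(t)\}=e^{-\lambda t-\frac\lambda2|t-\tau|}\,. $$
Let $g_\pm$ be the restriction of $g$ to $\{\pm(t-\tau)>0\}$, where $\rho=\rho_\pm$, and let $z_\pm$ be the corresponding solutions. Applying \eqref{frozen} with $\lambda'=\lambda\pm\frac\lambda2$, we get, with norms in $L^2(0,T';L^2)$,
$$ \|\rho z\|\le\|\rho_+z_+\|+\|\rho_-z_-\|\le CR\big(\|\rho g_+\|+\|\rho g_-\|\big)\le CR\|\rho g\|\,. $$

We use this with $z=u$ and $g=f+(\A_{\nu,n}(\tau)-\A_{\nu,n}(t))u$. By \eqref{est.B},
$$ \int_0^{T'}e^{-2\lambda t-\lambda|t-\tau|}\|u\|^2\dd t\le CR^2\int_0^{T'}e^{-2\lambda t-\lambda|t-\tau|}\Big(\|f\|^2+\big(1+n^2|t-\tau|^2\big)\|u\|^2\Big)\dd t\,. $$
This holds for every $\tau\in\R$. Multiplying by $\lambda/2$ and integrating in $\tau$ gives
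$$ \|u\|_\lambda^2\le CR^2\Big(\|f\|_\lambda^2+\big(1+\frac{2n^2}{\lambda^2}\big)\|u\|_\lambda^2\Big)\,. $$
By the definition of $\gamma_*$,
$$ R\Big(1+\frac{|n|}\lambda\Big)\le C\Big(\frac1\lambda+\frac{|n|^{2+s}}{\lambda^{3+s}}\Big)\le\frac C{\Lambda_2}\,, $$
so the last term is absorbed when $\Lambda_2$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.linear}]
Take $\Lambda_0=\max\{\Lambda_2,12M\}$, and note that $\ell_n\ge1$. If $\jp n^\gamma\ge\nu^{-1/2}$, then $\lambda\ge4m_n$, and Lemma \ref{lem.energy} gives $[u]_\lambda\le CD$.

Otherwise $\ell_n=\jp n^{1-\gamma}\ge|n|/\lambda$, so that $m_n\le C\ell_n\lambda$ and $R_n(\lambda)\le C\ell_n^{3/2}/\lambda$. Let $u^0$ be the solution of \eqref{eq.linear} with $\B(t)$ removed. Lemma \ref{lem.energy} gives $\lambda\|u^0\|_\lambda^2\le CD^2$. The difference $u-u^0$ solves \eqref{eq.linear} with zero initial data and force $-\B(t)u^0$. By Lemma \ref{lem.freeze},
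$$ \|u\|_\lambda\le\big(1+CR_n(\lambda)m_n\big)\|u^0\|_\lambda\le C\ell_n^{\frac52}\lambda^{-\frac12}D\,. $$
Thus $m_n\|u\|_\lambda^2\le C\ell_n^6D^2$, and \eqref{est.energy} yields \eqref{est.linear}.
\end{proof}

\section{Nonlinear stability in Gevrey class}\label{sec.nonlinear}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\Lambda\ge\Lambda_0$ be a number to be chosen. Constants may now depend on $M,T,K,d,\gamma$, but not on $\nu$ or $\Lambda$. Set
$$ \vartheta_n=1+\theta_{\gamma,n}\ge\jp n^\gamma\,,\qquad \lambda_n=\Lambda\vartheta_n\,,\qquad T'=\min\Big\{T,\frac K{4\Lambda}\Big\}\,,\qquad K'=\frac K8\,. $$
The function $\theta(\xi)=\xi^\gamma(1+(1-\gamma)\log(1+\xi))$ is increasing on $\R_+$. The logarithmic derivative of $\theta(\xi)/\xi$ is at most $(1-\gamma)(\frac1{1+\xi}-\frac1\xi)\le0$. So $\theta$ is subadditive, and $\vartheta_{j+k}\le\vartheta_j+\vartheta_k$. It follows that, for $0\le t\le T'$, the weights $W_n(t)=e^{\frac K2\vartheta_n-\lambda_nt}$ satisfy
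\begin{equation}\label{weights}
W_{j+k}\le W_jW_k\,,\qquad W_n\ge e^{\frac K4\vartheta_n}\,.
\end{equation}
Define
$$ \|u\|_{\mathcal Y}=\sum_{n\in\Z}\jp n^{\frac12}e^{\frac K2\vartheta_n}[\mathcal P_nu]_{\lambda_n}\,,\qquad \|f\|_{\mathcal F}=\sum_{n\in\Z}e^{\frac K2\vartheta_n}\|\mathcal P_nf\|_{\lambda_n}\,. $$
Let $\mathcal Y$ be the Banach space of real fields in $C([0,T'];L^2_\sigma)\cap L^2(0,T';H^1_0)$ with $\|u\|_{\mathcal Y}<\infty$.

\medskip\noindent
{\bf Linear estimate.} We claim that
$$ \frac{\jp n}{\lambda_n+\nu n^2}\le2\Lambda^{-\frac12}\nu^{-(1-\gamma)}\le2\Lambda^{-\frac12}\nu^{-\frac\beta2}\,. $$
Indeed, if $\jp n\le2\Lambda^{1/2}/\nu$ we bound the quotient by $\jp n^{1-\gamma}/\Lambda$, and otherwise by $4/(\nu\jp n)$. Now sum \eqref{est.linear} over $n$, using $\ell_n\le\jp n$ in the term with $a$ and $\ell_n\le\nu^{-\beta/4}$ in the term with $f$. The solution of $\pa_tu+\A_\nu(t)u=\PP f$, $u|_{t=0}=a$, then satisfies
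\begin{equation}\label{est.Y}
\|u\|_{\mathcal Y}\le C_1\|a\|_{X_{d,\gamma,K}}+C\Lambda^{-\frac14}\nu^{-\beta}\|f\|_{\mathcal F}\,,
\end{equation}
because $\sum_n\jp n^{7/2}e^{-K\theta_{\gamma,n}/2}<\infty$.

\medskip\noindent
{\bf Bilinear estimate.} An $H^1$ function $g$ with a single Fourier mode in $x$ satisfies
\begin{equation}\label{agmon}
\|g\|_{L^\infty}\le C\|g\|^{\frac12}\|\pa_yg\|^{\frac12}\,.
\end{equation}
Let $u\in H_j$ and $v\in H_k$ be $H^1$ fields. Since $\pa_yu_2=-iju_1$, \eqref{agmon} gives $\|u_2\|_{L^\infty}\le C|j|^{1/2}\|u\|$. Also $\|\pa_xv\|\le|k|^{1/2}\|v\|^{1/2}\|\na v\|^{1/2}$. Hence
$$ \|u\cdot\na v\|\le\|u_1\|_{L^\infty}\|\pa_xv\|+\|u_2\|_{L^\infty}\|\pa_yv\|\le C\jp j^{\frac12}\jp k^{\frac12}\big(\|u\|\|\na v\|+\|\na u\|\|v\|\big)\,. $$
For $u,v\in\mathcal Y$ we apply this to $\mathcal P_ju$ and $\mathcal P_kv$, multiply by $W_{j+k}\le W_jW_k$, take the $L^2$ norm in time, and sum over $j$ and $k$. The result is
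\begin{equation}\label{est.bilinear}
\|u\cdot\na v\|_{\mathcal F}\le C\nu^{-\frac12}\|u\|_{\mathcal Y}\|v\|_{\mathcal Y}\,.
\end{equation}

\medskip\noindent
{\bf Existence and uniqueness.} For $v\in\mathcal Y$, let $\Psi(v)$ be the solution of the linear problem with initial data $a$ and $f=-v\cdot\na v$. By \eqref{est.Y} and \eqref{est.bilinear},
\begin{align*}
\|\Psi(v)\|_{\mathcal Y}&\le C_1\|a\|_{X_{d,\gamma,K}}+C_2\Lambda^{-\frac14}\nu^{-\frac12-\beta}\|v\|_{\mathcal Y}^2\,,\\
\|\Psi(v)-\Psi(\tilde v)\|_{\mathcal Y}&\le C_2\Lambda^{-\frac14}\nu^{-\frac12-\beta}\big(\|v\|_{\mathcal Y}+\|\tilde v\|_{\mathcal Y}\big)\|v-\tilde v\|_{\mathcal Y}\,.
\end{align*}
Fix $\Lambda$ so that $8C_1C_2\Lambda^{-1/4}\le1$. This determines $T'$, independently of $\nu$. Since $\|a\|_{X_{d,\gamma,K}}\le\nu^{\frac12+\beta}$, the map $\Psi$ is a contraction of the closed ball of radius $2C_1\|a\|_{X_{d,\gamma,K}}$. Its fixed point $u$ solves \eqref{eq.perturb}, and by \eqref{est.bilinear}
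\begin{equation}\label{est.fixed}
\|u\|_{\mathcal Y}+\|u\cdot\na u\|_{\mathcal F}\le C\|a\|_{X_{d,\gamma,K}}\,.
\end{equation}
Uniqueness in the energy class is the usual two-dimensional argument \cite[Chapter III]{Tem}. By Ladyzhenskaya's inequality, the difference $z$ between $u$ and another solution satisfies $\frac{\rm d}{{\rm d}t}\|z\|^2\le C_\nu(1+\|\na u\|^2)\|z\|^2$, and so vanishes.

\medskip\noindent
{\bf Pointwise bounds in time.} The bound on $\|u(t)\|_{X_{d,\gamma,K'}}$ follows from \eqref{weights} and \eqref{est.fixed}. For the other two terms in \eqref{est.main}, we view $u^{(n)}=\mathcal P_nu$ as a solution of the Stokes equations
$$ \pa_tu^{(n)}-\nu\PP\Delta u^{(n)}=g^{(n)}\,,\qquad g^{(n)}=-in\PP(U^\nu u^{(n)})-\B(t)u^{(n)}-\PP\mathcal P_n(u\cdot\na u)\,. $$
We have $\|g^{(n)}\|\le C|n|\|u^{(n)}\|+\|\mathcal P_n(u\cdot\na u)\|$. Testing with $t\,\pa_tu^{(n)}$ gives the standard smoothing estimate
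$$ \nu t\|\na u^{(n)}(t)\|^2\le\int_0^{T'}\Big(\nu\|\na u^{(n)}\|^2+T\|g^{(n)}\|^2\Big)\dd t'\,,\qquad 0<t\le T'\,. $$
Take square roots and sum over $n$. The factor $|n|$ is absorbed by the lower bound in \eqref{weights}, so \eqref{est.fixed} gives
$$ \sum_{n\in\Z}\Big(\|u^{(n)}(t)\|+(\nu t)^{\frac12}\|\na u^{(n)}(t)\|\Big)\le C\|a\|_{X_{d,\gamma,K}}\,. $$
The left-hand side bounds $(\nu t)^{1/2}\|\na u(t)\|$. By \eqref{agmon} it also bounds $(\nu t)^{1/4}\|u(t)\|_{L^\infty}$, up to a constant. This proves \eqref{est.main}.
\end{proof}

\end{document}
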